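\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title{Sparse global residues without toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Soprunov reduces the computation of global residues, for
$n$ generic Laurent polynomials with $n$-dimensional Newton polytopes,
to one system of linear equations. The known proofs rest on sheaf
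cohomology of toric varieties and on Khovanskii's toric Euler--Jacobi
theorem. We give a short elementary proof. We filter the Koszul complex
by the Euclidean distance to a polytope, and use this to compare the
given system with one in separated variables. The toric Euler--Jacobi
theorem and its inversion are proved on the way.
\end{abstract}

\maketitle

\section{Introduction}

Consider generic Laurent polynomials $f_1,\dots,f_n$ on the torus
$\T^n=(\C-\{0\})^n$ with $n$-dimensional Newton polytopes
$\D_1,\dots,\D_n$. They have a finite set $Z_f$ of common roots, all of
them simple, and the {\it global residue} of a Laurent polynomial $g$ is
\begin{equation}\label{e:res}
\cR_f(g)=\sum_{a\in Z_f}\frac{g(a)}{J_f(a)},\qquad\text{where }\
J_f=\det\Big(t_j\frac{\p f_i}{\p t_j}\Big).
\end{equation}

One would like to find this number without finding the roots. Cattani
and Dickenstein \cite{CaD} did so for dilates of a single polytope, and
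D'Andrea and Khetan \cite{DK} in the ample case. Soprunov \cite{So}
settled the case of arbitrary $n$-dimensional polytopes. To state his
main theorem \cite[Theorem 4.1]{So}, put $\D=\D_1+\dots+\D_n$, let
$\D_{(i)}$ be the same sum with $\D_i$ omitted, and let $\D_0$ be a
lattice polytope whose interior $\D_0^\circ$ contains the origin. Then
every $g$ supported in $(\D_0+\D)^\circ$ has the form
\begin{equation}\label{e:main}
g=h_0+\sum_{i=1}^n h_if_i+cJ_f,\qquad c\in\C,
\end{equation}
with $h_0$ supported in $\D^\circ$ and $h_i$ in $(\D_0+\D_{(i)})^\circ$.
His algorithm solves this linear system for $c$ and returns
$\cR_f(g)=c\,|Z_f|$.

The proof in \cite{So} quotes Khovanskii's toric Euler--Jacobi theorem
and its inversion \cite{Kh}, together with an exact sequence coming from
the cohomology of complete intersections. It then bounds the supports of
the $h_i$ by means of a Koszul complex of sheaves on a toric variety.
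The shortest other route we know (compare \cite[Remark 4.3]{So})
combines the toric Euler--Jacobi theorem with the codimension theorem of
Cox and Dickenstein \cite{CD}. The latter depends on Batyrev--Borisov
vanishing, Serre duality and a spectral sequence. The recent work of
D'Andrea and Dickenstein \cite{DD}, which treats systems with roots at
infinity, also takes place on toric varieties.

In this paper we prove Soprunov's theorem and the correctness of his
algorithm with none of these tools, working only with Laurent
polynomials. Section~\ref{S:lagrange} deals with systems in separated
variables, where Lagrange interpolation suffices. In
Section~\ref{S:convex} we use the Nullstellensatz and the nearest point
map to show that truncating a Koszul complex by a convex set does not
change its cohomology. This one fact does two jobs. It bounds the
supports of the $h_i$, and in Section~\ref{S:interior} it carries both
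halves of Khovanskii's theorem from separated variables over to the
given system. The main theorem follows in Section~\ref{S:main}. We
obtain it with an explicit genericity condition, and with any convex set
containing the origin in place of $\D_0^\circ$.

Several ingredients have a history. Passing to separated variables by
the transformation law (see \cite[Chapter 5]{GH}) is classical, and the
determinant argument in Lemma~\ref{L:sep} is Kronecker's, as recalled in
\cite[Section 2]{So}. Filtrations of Koszul complexes that bring out the
face systems go back to Kouchnirenko \cite{Ko}, and shifted Minkowski
sums to Canny and Emiris \cite{CE}. Koszul complexes are used to push
weights into a polytope, in another setting, in \cite{SV}. The closest
statements to our Theorem~\ref{T:convex} are in \cite{Ma, BT, DJ}, where
they are obtained from toric geometry. Comparing two systems through
their union imitates the usual comparison of two \v{C}ech covers. What
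we believe to be new is the proof of Theorem~\ref{T:convex} and the
deduction of Theorem~\ref{T:Kh} from it.

\section{Global residues and Lagrange interpolation}\label{S:lagrange}

Let $S=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. For $X\subset\R^n$ we write
$S_X$ for the span of the monomials $t^m$ with $m\in X\cap\Z^n$, and
$X^\circ$ for the interior of $X$ in $\R^n$. Polytopes are convex and
nonempty, with arbitrary real vertices. If $P$ and $\G$ are polytopes
and $\dim\G=n$, then
\begin{equation}\label{e:int}
\G^\circ+P=(\G+P)^\circ,
\end{equation}
because the left side is open, convex and dense in $\G+P$. For
$\xi\in\R^n$ let $P^\xi$ be the face of $P$ on which
$\langle\xi,\cdot\rangle$ is maximal. In particular $P^0=P$.

\begin{Def}
A {\it system} is a list $f=(f_1,\dots,f_k)$ together with polytopes
$\D_i$ such that $f_i\in S_{\D_i}$. Its {\it roots} are the common
zeroes of the $f_i$ in $\T^n$, and $\ideal f\subset S$ is the ideal of
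the $f_i$. The {\it face system} $f^\xi$ has polytopes $\D_i^\xi$, and
$f_i^\xi$ is the sum of the terms of $f_i$ with exponents in $\D_i^\xi$.
We say that $f$ has {\it no roots at infinity} if $f^\xi$ has no roots
for every $\xi\ne0$. If, in addition, $k=n$ and all roots of $f$ are
simple, that is, $J_f$ does not vanish at them, we call $f$
{\it nondegenerate}.
\end{Def}

\begin{Rem}\label{R:generic}
Generic systems of $n$ polynomials with given Newton polytopes are
nondegenerate \cite{Be}. We recall why. There are finitely many face
systems, including $f^0=f$. Fix one, choose a vertex $v_i$ of each
$\D_i^\xi$, and write $f_i^\xi=t^{v_i}(\phi_i-c_i)$, where $-c_i$ is the
coefficient of $t^{v_i}$. By Sard's theorem almost every
$(c_1,\dots,c_n)$ is a regular value of $\phi:\T^n\to\C^n$. So the
coefficients for which $f^\xi$ has a non-simple root form a
constructible set of measure zero, which lies in a proper algebraic
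subset. For $\xi\neq0$ no root $a$ of $f^\xi$ can be simple, since it
lies on the curve of roots $s\mapsto(e^{s\xi_1}a_1,\dots,e^{s\xi_n}a_n)$.
\end{Rem}

Let $f$ be nondegenerate, so that $Z_f$ is finite and \eqref{e:res}
makes sense. We attach to $f$ a system in separated variables. Take a
monic polynomial $q(z)$ of degree $d\geq1$ whose roots are simple and
nonzero and include all coordinates of all points of $Z_f$. Put
$p_i=q(t_i)$, and give each $p_i$ the polytope
$$\G=\{x\in\R^n:\ x_1,\dots,x_n\geq0,\ \ x_1+\dots+x_n\leq d\}.$$
The system $p=(p_1,\dots,p_n)$ is nondegenerate. Indeed, its roots are
simple. If the largest coordinate $\xi_i$ of $\xi\ne0$ is positive, then
$p_i^\xi=t_i^d$. Otherwise some $\xi_i$ is negative, and
$p_i^\xi=q(0)\neq0$.

The ideal $\ideal f$ is radical because the roots of $f$ are simple.
The $p_i$ vanish on $Z_f$, so we can write
\begin{equation}\label{e:G}
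p_i=\sum_{j=1}^n g_{ij}f_j,\quad g_{ij}\in S,\qquad\text{and put }\
G=\det[g_{ij}].
\end{equation}

\begin{Lem}\label{L:sep} For every $h\in S$:
\begin{enumerate}
\item $\cR_p(h)=0$ if and only if $h\in\ideal p+S_{(n\G)^\circ}$;
\item $\cR_f(h)=\cR_p(hG)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $\cR_p(t^m)=r(m_1)\cdots r(m_n)$, where
$r(l)=\sum_{q(b)=0}b^{l-1}/q'(b)$. For $1\leq l\leq d$ this is the
coefficient of $z^{d-1}$ in the Lagrange interpolation formula for
$z^{l-1}$. Hence $r(l)=0$ for $1\leq l<d$, and $r(d)=1$. A lattice point
of $(n\G)^\circ$ satisfies $1\leq m_i<d$ for some $i$, so $\cR_p$
vanishes on $\ideal p+S_{(n\G)^\circ}$. Conversely, $S/\ideal p$ is
spanned by the $t^m$ with $1\leq m_1,\dots,m_n\leq d$. All these
exponents lie in $(n\G)^\circ$ except $(d,\dots,d)$, whose monomial has
residue~$1$.

(2) At $a\in Z_f$, differentiating \eqref{e:G} gives
$J_p(a)=G(a)J_f(a)$. At any other $a\in Z_p$ the matrix $[g_{ij}(a)]$
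annihilates the nonzero vector $f(a)$, so $G(a)=0$.
\end{proof}

\section{Some convex geometry}\label{S:convex}

Let $f=(f_1,\dots,f_k)$ be any system. Its {\it Koszul complex} $K(f)$
is the exterior algebra over $S$ on generators $e_1,\dots,e_k$, with the
differential
$$\p w=(f_1e_1+\dots+f_ke_k)\wedge w.$$
For $I\subset\{1,\dots,k\}$ let $e_I$ be the ordered product of the
$e_i$ with $i\in I$, and let $\D_I=\sum_{i\in I}\D_i$, where
$\D_\emptyset=\{0\}$. Every set $X\subset\R^n$ defines a subcomplex of
vector spaces
$$K(f,X)=\bigoplus_I S_{X+\D_I}\,e_I.$$

\begin{Th}\label{T:convex}
If $f$ has no roots at infinity and $C\subset\R^n$ is nonempty and
convex, then the complex $K(f)/K(f,C)$ is exact.
\end{Th}

\begin{proof}
If $\p w\in K(f,C)$, then $\p w\in K(f,C')$ for some polytope
$C'\subset C$. So we may assume that $C$ is a polytope. The theorem is
then the case $L=\R^n$ of the following claim.

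\smallskip
{\it Let $L\subset\R^n$ be a linear subspace such that each of the
polytopes $C,\D_1,\dots,\D_k$ lies in a translate of $L$, and $f^\xi$
has no roots for $\xi\in L-\{0\}$. Then $K(f,C+L)/K(f,C)$ is exact.}
\smallskip

We use induction on $\dim L$, the case $L=0$ being trivial. For
$\xi\in L$ put $K_\xi=K(f^\xi,\xi+C^\xi)$ and denote its differential by
$\p^\xi$. Thus $K_0=K(f,C)$.

\smallskip\noindent
{\it Step 1: $K_\xi$ is exact for $\xi\neq0$.}
By the Nullstellensatz $\sum u_if_i^\xi=1$ for some $u_i\in S$. The
contraction $\iota$ with $(u_1,\dots,u_k)$ satisfies
$\iota\p^\xi+\p^\xi\iota=1$, so $K(f^\xi)$ is exact. Each of the faces
$C^\xi$, $\D_i^\xi$ lies in a translate of $L'=L\cap\xi^\perp$. Hence
$K(f^\xi)$ is the direct sum of the complexes $K(f^\xi,A)$ over all
translates $A$ of $L'$, and each of them is exact. Take
$A=\xi+C^\xi+L'$. For $\eta\in L'$ the system $(f^\xi)^\eta$ has no
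roots, since it equals $f^{\xi+\varepsilon\eta}$ for small
$\varepsilon>0$. By induction $K(f^\xi,A)/K_\xi$ is exact, and therefore
so is $K_\xi$.

\smallskip\noindent
{\it Step 2: the filtration by distance.}
Every $x\in\R^n$ has a unique nearest point $y$ in a polytope $P$. It is
characterized by $\langle x-y,z-y\rangle\leq0$ for all $z\in P$, that
is, by $y\in P^{x-y}$. So if $P$ lies in a translate of $L$, the sets
$\xi+P^\xi$, $\xi\in L$, partition $P+L$. Taking $P=C+\D_I$, for which
$P^\xi=C^\xi+\sum_{i\in I}\D_i^\xi$, we get a decomposition of vector
spaces
$$K(f,C+L)=\bigoplus_{\xi\in L}K_\xi.$$
Call the distance from $m$ to $C+\D_I$ the {\it height} of $t^me_I$. On
$K_\xi$ it equals $|\xi|$.

Let $t^me_I\in K_\xi$. Its differential is a combination of the elements
$t^{m+a}e_{I\cup\{i\}}$ with $i\notin I$ and $a\in\D_i$. The point
$y=(m-\xi)+a$ lies in $C+\D_{I\cup\{i\}}$, at distance $|\xi|$ from
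$m+a$. Since $m-\xi\in(C+\D_I)^\xi$, the criterion above says that $y$
is the nearest point to $m+a$ exactly when $a\in\D_i^\xi$. For every
other $a$ the height drops. Thus
\begin{equation}\label{e:lead}
\p v=\p^\xi v+(\text{terms of height less than }|\xi|)
\qquad\text{for }v\in K_\xi.
\end{equation}

\smallskip\noindent
{\it Step 3: descent.}
Let $w=\sum w_\xi$, with $w_\xi\in K_\xi$, satisfy $\p w\in K_0$.
Suppose that the largest height $\rho$ occurring in $w$ is positive. By
\eqref{e:lead}, each nonzero $w_\xi$ with $|\xi|=\rho$ satisfies
$\p^\xi w_\xi=0$. By Step~1 it equals $\p^\xi v_\xi$ for some
$v_\xi\in K_\xi$. Then $w-\sum\p v_\xi$ has the same differential as
$w$, and by \eqref{e:lead} all its terms have height less than $\rho$.
Only finitely many $t^me_I$ have height less than $\rho$, so after
finitely many such corrections we reach an element of $K_0$. This proves
the claim.
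\end{proof}

In the top degree we get a sparse form of Max Noether's theorem (compare
\cite[Theorem 4.2]{So}). As before, $\D$ is the sum of all the polytopes
of the system, and $\D_{(i)}$ is the sum of all but the $i$-th.

\begin{Cor}\label{C:noether}
Under the same hypotheses, every $h\in\ideal f\cap S_{C+\D}$ can be
written as $\sum h_if_i$ with $h_i\in S_{C+\D_{(i)}}$.
\end{Cor}

\begin{proof}
We have $h\,e_1\wedge\dots\wedge e_k=\p w$ for some $w\in K(f)$, and $w$
is a cocycle modulo $K(f,C)$. By Theorem~\ref{T:convex} we can move $w$
into $K(f,C)$ by subtracting a coboundary, which does not change $\p w$.
\end{proof}

\section{Global residues and interior lattice points}\label{S:interior}

We now extend Lemma~\ref{L:sep}\,(1) from $p$ to $f$. The result is due
to Khovanskii \cite{Kh}. Its ``if'' part is the toric Euler--Jacobi
theorem, and its ``only if'' part is the inversion.

\begin{Th}\label{T:Kh}
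Let $f$ be nondegenerate with $n$-dimensional polytopes, and let
$h\in S$. Then $\cR_f(h)=0$ if and only if $h\in\ideal f+S_{\D^\circ}$.
\end{Th}

For the proof we attach to any system $f$ the quotient complex
$$Q(f)=K(f)\Big/\bigoplus_I S_{\D_I^\circ}\,e_I.$$
It is well defined because $\D_I^\circ+\D_i\subset(\D_I+\D_i)^\circ$.
Note that $\D_\emptyset^\circ$ is empty. The top cohomology of $Q(f)$ is
$S/(\ideal f+S_{\D^\circ})$.

\begin{Lem}\label{L:append}
Let $f$ have no roots at infinity, and let $f'$ be obtained from $f$ by
appending polynomials with $n$-dimensional polytopes. Then the map
$Q(f')\to Q(f)$ that sends the new generators to zero is an isomorphism
on cohomology.
\end{Lem}

\begin{proof}
Appending a polynomial creates no roots at infinity, so it is enough to
append one, with polytope $\D'$ and generator $e'$. The map is a
surjection of complexes with kernel
$$\bigoplus_I\big(S/S_{(\D'+\D_I)^\circ}\big)\,e_I\wedge e'.$$
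By \eqref{e:int} this is the complex $K(f)/K(f,(\D')^\circ)$ shifted by
one degree, and it is exact by Theorem~\ref{T:convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Kh}]
Take $p$ as in Section~\ref{S:lagrange} and form the system $(f,p)$ of
$2n$ polynomials, with generators $e_j$ for the $f_j$ and $e_i'$ for the
$p_i$. By Lemma~\ref{L:append} both maps
$$Q(f)\longleftarrow Q(f,p)\longrightarrow Q(p)$$
are isomorphisms on cohomology. By \eqref{e:G} the differential of
$K(f,p)$ is the exterior product with
$$\sum_j f_je_j+\sum_i p_ie_i'=\sum_j f_j\theta_j,\qquad\text{where }\
\theta_j=e_j+\sum_i g_{ij}e_i'.$$
Hence $h\,\theta_1\wedge\dots\wedge\theta_n$ is a cocycle. Its images in
$Q(f)$ and $Q(p)$ are $h\,e_1\wedge\dots\wedge e_n$ and
$hG\,e_1'\wedge\dots\wedge e_n'$, so one of these is a coboundary
exactly when the other is. In other words,
$$h\in\ideal f+S_{\D^\circ}\iff hG\in\ideal p+S_{(n\G)^\circ}.$$
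By Lemma~\ref{L:sep} the right side holds if and only if
$\cR_p(hG)=\cR_f(h)$ is zero.
\end{proof}

\section{Computing the global residue in $\T^n$}\label{S:main}

\begin{Th}\label{T:main}
Let $f$ be a nondegenerate system with $n$-dimensional polytopes
$\D_1,\dots,\D_n$, and let $C\subset\R^n$ be a convex set containing the
origin. Then every $g\in S_{C+\D}$ can be written as
$$g=h_0+\sum_{i=1}^nh_if_i+cJ_f,\qquad
h_0\in S_{\D^\circ},\quad h_i\in S_{C+\D_{(i)}},\quad c\in\C.$$
For any such representation $\cR_f(g)=c\,|Z_f|$.
\end{Th}

\begin{proof}
By \eqref{e:res} we have $\cR_f(J_f)=|Z_f|$, so we can choose $c$ with
$\cR_f(g-cJ_f)=0$. (If $Z_f$ were empty, any $c$ would do.)
Theorem~\ref{T:Kh} gives $h_0\in S_{\D^\circ}$ such that
$g-cJ_f-h_0\in\ideal f$. This polynomial lies in $S_{C+\D}$, because
$J_f\in S_\D$ and $0\in C$. Corollary~\ref{C:noether} now supplies the
$h_i$. For the last assertion apply $\cR_f$ to the representation and
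use Theorem~\ref{T:Kh} again.
\end{proof}

Take $C=\D_0^\circ$. By \eqref{e:int} we have $C+\D=(\D_0+\D)^\circ$ and
$C+\D_{(i)}=(\D_0+\D_{(i)})^\circ$, and by Remark~\ref{R:generic}
generic systems are nondegenerate. This gives \eqref{e:main}, which is
\cite[Theorem 4.1]{So}, and the correctness of \cite[Algorithm 1]{So}.
Bernstein's formula \cite{Be} enters only if one wishes to write the
factor $|Z_f|$ as the normalized mixed volume $n!\,V(\D_1,\dots,\D_n)$.

The set $C$ need not have interior points. In particular, the segments
studied in \cite[Section 6]{So} can be used as they are, without being
thickened to polytopes. Here is a small instance.

\begin{Ex}
Let $f_1=x+y-1$ and $f_2=xy-ax-by$ with $a,b$ generic, and put
$s=1-a+b$. The two Newton triangles add up to a hexagon whose only
interior lattice point is $(1,1)$. There are two roots, and
$J_f=xy(x-y+a-b)$. For $g=x^3y$ we may take for $C$ the segment from
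$(0,0)$ to $(1,0)$. Then
$$x^3y=\Big(\frac{s^2}{2}-b\Big)xy+\Big(x-b+\frac s2\Big)xy\,f_1
-xy\,f_2+\frac s2\,J_f,$$
and so $\cR_f(x^3y)=s$.
\end{Ex}

\begin{Rem}
Theorem~\ref{T:main} remains true when $f$ has multiple roots but none
at infinity, provided that $\cR_f$ is the sum of Grothendieck residues
and $|Z_f|$ counts multiplicities. Indeed, Theorem~\ref{T:convex} with
$C=\{0\}$ shows that $S_\D$ spans $S/\ideal f$. This algebra is
therefore finite-dimensional, so there is a nonconstant monic $q$ with
$q(0)\ne0$ and all $q(t_i)\in\ideal f$. Lemma~\ref{L:sep}\,(1) holds
with $r(l)$ equal to the sum of the residues of $z^{l-1}dz/q$ at the
roots of $q$. Lemma~\ref{L:sep}\,(2) becomes the transformation law, and
$\cR_f(J_f)=|Z_f|$ becomes the residue formula for multiplicities; for
both see \cite[Chapter 5]{GH}. The rest of the proof is unchanged.
\end{Rem}

\end{document}
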